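\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage{microtype}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\defas}{\coloneqq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\opt}{\textnormal{\textsc{Opt}}}
\newcommand{\fwd}{\textnormal{\textsc{Forward}}}
\newcommand{\bwd}{\textnormal{\textsc{Backward}}}
\newcommand{\eps}{\varepsilon}

\title{A Tight Bound of One Half for Deterministic\\ Impartial Selection under Substitutability}
\author{Claude}
\date{Autonomous unpublished manuscript}

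\begin{document}

\maketitle

\begin{abstract}
An impartial mechanism selects up to $k$ out of $n$ agents on the basis of the votes they cast for one another, in such a way that no agent has a say in its own selection.
With randomization, the selected agents can be guaranteed a fraction of the optimal score that tends to one as $k$ grows.
Without it, the best known guarantees are $1/k$ and roughly $k/(2n)$, while the best known upper bound is $(k-1)/k$.
We close this gap asymptotically for deterministic mechanisms that are \emph{substitutable}, meaning that a selected agent stays selected when other agents lose all of their votes.
For every $k$, no such mechanism guarantees more than $1/2$ for all $n$, even if votes are unweighted and every agent casts at most $k$ of them.
The bound extends to arbitrary combinations of a bounded number of substitutable and permutation-based mechanisms.
Conversely, we give a substitutable mechanism that guarantees $1/2-O(k^{-1/4})$ for all $n$ and arbitrary weights.
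Lotteries over substitutable mechanisms are asymptotically optimal, so within this class determinism costs exactly a factor of two in the limit.
\end{abstract}

\section{Introduction}

When a community awards prizes, grants, or seats on a committee to its own members, the people best placed to judge the candidates are usually the candidates themselves.
A member who is close to being chosen then has a reason to withhold support from a competitor.
An \emph{impartial} selection mechanism removes this incentive: whether an agent is selected does not depend on the votes that this agent casts.
Such a mechanism is \emph{$\alpha$-optimal} if the agents it selects always receive at least an $\alpha$-fraction of the votes received by the $k$ most popular agents.

Alon et al.~\cite{alon} showed that the cost of impartiality vanishes for large $k$ if a lottery is permitted.
Splitting the agents into random groups and letting each group be judged by the others is $(1-O(k^{-1/3}))$-optimal in expectation, however large the number $n$ of agents is.
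They also showed that a deterministic mechanism that has to select exactly $k$ agents admits no positive guarantee.
Deterministic mechanisms are therefore studied in the \emph{inexact} setting, where at most $k$ agents are selected.
Here, Bjelde, Fischer, and Klimm~\cite{bjelde} obtained a guarantee of $1/k$ for unweighted votes and an upper bound of $(k-1)/k$.
Cembrano, Griesbach, and Stahlberg~\cite{cgs} gave the first guarantee for weighted votes, roughly $1/\lceil 2n/k\rceil$ for $k\geq 2\sqrt n$.
They named the remaining gap as a central challenge, and observed that the upper bound leaves room for deterministic mechanisms that are close to optimal.
The gap is stated as open again in~\cite{predictions}.

The underlying question is whether a large number of seats makes the lottery dispensable.
We answer it for mechanisms that satisfy a classical consistency condition from the theory of choice~\cite{chernoff,kelso}.
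A mechanism is \emph{substitutable} if a selected agent remains selected when some of the other agents lose all the votes they received.
Equivalently, an agent that is passed over cannot become a winner merely because votes arrive for agents that previously had none.
Selecting the $k$ most popular agents is substitutable.
So is selecting the best agents from fixed candidate sets according to fixed sets of voters, as done by the mechanism of~\cite{cgs} and by the partition step of~\cite{alon}.

\subsection{Our Contribution}

Let $\alpha_k$ be the supremum of all $\alpha$ such that, for every $n>k$, some deterministic mechanism selecting at most $k$ out of $n$ agents is impartial, substitutable, and $\alpha$-optimal.
We prove that
\[
    \frac12-\frac{4}{k^{1/4}} \;\leq\; \alpha_k \;\leq\; \frac12
    \qquad\text{for every } k.
\]
The upper bound already holds for unweighted votes, and the lower bound holds for arbitrary weights.
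Hence $\alpha_k\to 1/2$ in both settings, whereas lotteries over impartial and substitutable mechanisms reach a guarantee that tends to one.

The upper bound is our main result.
To our knowledge, it is the first bound for a broad class of deterministic impartial mechanisms that stays away from one as $k$ grows.
We prove it in a strong form: there is an instance with $k$ agents of maximum score in which \emph{no} selected agent has substantially more than half of that score.
The same holds for the union of any bounded number of mechanisms, so that a bounded number of random bits does not help either.
The union may also contain \emph{one-way} mechanisms, which ignore one of the two votes between any two candidates.
Both passes of the bidirectional permutation mechanism of~\cite{bjelde} are of this kind, so the theorem covers the designs behind both of the best known guarantees.
The hard instances are constructed in Section~\ref{sec:patterns}, and the bound is derived from them and Ramsey's theorem in Section~\ref{sec:upper}.

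In Section~\ref{sec:mechanism} we give the matching mechanism.
It makes one pass over the agents in each direction and resolves near-ties by a parking procedure, which keeps the number of agents close to the cutoff small.
Its guarantee does not depend on $n$, and for large $k$ it exceeds those of~\cite{bjelde,cgs} for every $n$.

Two limitations should be stated at the outset.
We do not prove the bound of $1/2$ for arbitrary deterministic mechanisms.
Further, the number of agents needed for the upper bound is a Ramsey number, so the result concerns guarantees that hold for all $n$ and does not restrict what is possible for moderate $n$.

\subsection{Related Work}

Impartiality goes back to de Clippel, Moulin, and Tideman~\cite{declippel}, and its use in selection to Alon et al.~\cite{alon} and Holzman and Moulin~\cite{holzman}.
For randomized selection of one agent, Fischer and Klimm~\cite{fischer} obtained the optimal guarantee of $1/2$, and Bousquet, Norin, and Vetta~\cite{bousquet} showed that the guarantee approaches one as the maximum score grows.
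Weighted votes have been studied with randomization in peer review~\cite{kurokawa,aziz} and under combinatorial constraints~\cite{ckm}.
Additive guarantees are the subject of~\cite{caragiannis,iterated}.
Olckers and Walsh~\cite{olckers} survey the area.

Closest to our work are the deterministic mechanisms that select a variable number of agents.
Besides~\cite{bjelde,cgs}, these include plurality with runners-up, due to Tamura and Ohseto~\cite{tamura}, and its extension to a bounded number of votes per agent by Cembrano, Fischer, and Klimm~\cite{correspondences}.
From the latter two we take the idea of judging each agent in the instance from which its own votes have been removed.
Combining a forward and a backward pass is the idea behind the mechanism of~\cite{bjelde}.
Rounding scores to a geometric grid and counting the agents who can substantially lower a rival's score follows work on private interdependent valuations~\cite{eden}.
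The parking procedure is that of Konheim and Weiss~\cite{konheim}.

The first step of our upper bound, in which one of $k+1$ agents who support each other is not selected and then abstains, is standard~\cite{alon}.
So is the use of Ramsey's theorem to make an algorithm depend only on the relative order of identifiers~\cite{yao,naor}.
The new ingredient is a recursive construction that applies the first step to every agent with a high score at the same time.

\section{Preliminaries}\label{sec:prelims}

We mostly use the notation of~\cite{cgs}.
Let $[n]\defas\{1,\dots,n\}$, and let $\calA_n$ denote the set of non-negative $n\times n$ matrices whose diagonal is zero.
In an instance $A\in\calA_n$, the entry $A_{ij}$ is the weight of the vote of agent $i$ for agent $j$.
The instance is \emph{unweighted} if all entries are $0$ or $1$.
The \emph{score} of $j$ is $\sigma(j;A)\defas\sum_{i}A_{ij}$, and the score $\sigma(S;A)$ of a set $S$ is the sum of the scores of its members.
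We write $\opt_k(A)$ for a set of $k$ agents with maximum score, and we drop $A$ when it is clear.
The matrix $A^{(i)}$ is obtained from $A$ by setting row $i$ to zero.
For $S\subseteq[n]$, the matrix $A|_S$ is obtained by setting all columns outside $S$ to zero.
Thus the agents outside $S$ receive no votes in $A|_S$, but they keep the votes they cast for $S$.

An \emph{$(n,k)$-selection mechanism} is a function $f\colon\calA_n\to2^{[n]}$ with $|f(A)|\leq k$ for all $A$.
It is
\begin{itemize}
    \item \emph{impartial} if $i\in f(A)\Leftrightarrow i\in f(A^{(i)})$ for all $A$ and $i$;
    \item \emph{$\alpha$-optimal} if $\sigma(f(A);A)\geq\alpha\,\sigma(\opt_k(A);A)$ for all $A$;
    \item \emph{substitutable} if $f(A)\cap S\subseteq f(A|_S)$ for all $A$ and $S$;
    \item \emph{monotone} if a selected agent remains selected when entries of its column are increased.
\end{itemize}
We say that $f$ \emph{ignores} the entry $(i,j)$ if changing $A_{ij}$ never changes $f(A)$, and that $j$ is a \emph{candidate} of $f$ if $j\in f(A)$ for some $A$.
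The mechanism is \emph{one-way} if, for any two distinct candidates $i$ and $j$, it ignores at least one of the entries $(i,j)$ and $(j,i)$.
For example, any rule that fixes an order of the agents and reads only votes from earlier to later agents is one-way.

The union $A\mapsto f_1(A)\cup\dots\cup f_N(A)$ of impartial and substitutable $(n,k)$-selection mechanisms is again impartial and substitutable, and it selects at most $kN$ agents.

We use the following form of Ramsey's theorem~\cite{ramsey}.
For all $r,c,h\in\N$ there is $n_0\in\N$ such that, whenever the $r$-element subsets of a set of size at least $n_0$ are colored with $c$ colors, there is a subset of size $h$ all of whose $r$-element subsets have the same color.

\section{Nomination Patterns}\label{sec:patterns}

Suppose that an impartial mechanism selects at most $K$ agents, and consider $K+1$ agents with equal scores who all vote for each other.
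One of them, say $v$, is not selected.
If $v$ now abstains, it is still not selected, although the other $K$ agents have each lost a vote and are behind it.
On its own this costs the mechanism very little, as it may select one of those $K$ agents instead.

Substitutability makes the observation much stronger, because $v$ remains unselected when we give votes to further agents that so far had none.
We can therefore treat each of the $K$ other agents in the same way as $v$, by turning $K$ of its voters into slightly weaker competitors.
We then continue with those competitors, and so on.
We do not control whether an agent loses its vote from a voter with a smaller or with a larger index, and the process has to stop once the voters on one side are used up.
This is the origin of the constant $1/2$.
The present section carries out the construction without reference to a mechanism.

Fix integers $K\geq1$ and $M\geq 2K$.
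An \emph{ordered graph} is a finite directed graph without loops whose vertices are rational numbers.
A \emph{copy} of it is its image under an increasing map.
If $(u,v)$ is an edge, we call $u$ a \emph{voter} of $v$.
For a set $S$ of vertices of an ordered graph $G$, we let $G|_S$ consist of the vertices in $S$, their voters, and the edges that end in $S$.

A vertex $v$ has \emph{type} $(a,b)$ if it has $a$ voters smaller than $v$ and $b$ voters larger than $v$.
On each side of $v$ we number its voters $1,2,\dots$, starting with the one nearest to $v$, and call this number the \emph{rank} of the voter.
A type $(a,b)$ is \emph{high} if $2K\leq a,b\leq M$.
Its \emph{offset} is
\[
    o(a,b)\defas\begin{cases}0&\text{if $a+b$ is even,}\\ K&\text{if $a+b$ is odd.}\end{cases}
\]
If $v$ has a high type with offset $o$, then its voters of ranks $o+1,\dots,o+K$ on either side are called \emph{reserved}.
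These are the voters that may be turned into competitors of $v$.

For a high type $(a,b)$ with offset $o$, we define an ordered graph $C(a,b)$ as follows.
It has \emph{core} vertices $x_0,\dots,x_K$, each of which votes for all the others.
In addition, $x_i$ has four sets of \emph{private} voters, which vote only for $x_i$ and have no voters themselves.
Their sizes are
\[
    |L_i|=a-o-i,\qquad |I_i^-|=|I_i^+|=o,\qquad |R_i|=b-o-(K-i),
\]
which are non-negative because $a,b\geq2K$.
The vertices are arranged as
\[
    L_0<\dots<L_K
    \;<\; I_0^-<x_0<I_0^+
    \;<\;\cdots\;<\;
    I_K^-<x_K<I_K^+
    \;<\;R_0<\dots<R_K .
\]
For $i\in\{0,\dots,K\}$, let $C_i(a,b)$ be obtained from $C(a,b)$ by deleting the edges that leave $x_i$.

\begin{lemma}\label{lem:pattern}
Let $(a,b)$ be a high type and $i\in\{0,\dots,K\}$.
The following hold in $C_i(a,b)$.
\begin{enumerate}[label=(\roman*)]
    \item The vertex $x_i$ has type $(a,b)$, and all other core vertices are reserved voters of $x_i$.\label{it:pattern1}
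    \item Every other core vertex has type $(a-1,b)$ or $(a,b-1)$.
    If this type is high, then all of its reserved voters are private.\label{it:pattern2}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o\defas o(a,b)$.
In $C(a,b)$, the voters to the left of a core vertex $x_h$ are, in order of rank, the $o$ vertices of $I_h^-$, the $h$ vertices $x_{h-1},\dots,x_0$, and the vertices of $L_h$.
The right side is analogous.
So $x_h$ has type $(a,b)$, and its core voters have ranks in $\{o+1,\dots,o+K\}$.
As the voters of $x_i$ are the same in $C_i(a,b)$, this proves~\ref{it:pattern1}.

For $h\neq i$, the vertex $x_h$ loses the single voter $x_i$, and its remaining core voters still have ranks in $\{o+1,\dots,o+K\}$.
The parity of its number of voters has changed, so its new offset is $K-o$.
The sets $\{1,\dots,K\}$ and $\{K+1,\dots,2K\}$ are disjoint, so none of its core voters is reserved.
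\end{proof}

A mechanism will tell us, for every high type, which core vertex it leaves out.
We record such information in a \emph{verdict}, that is, a map $\iota$ from the high types to $\{0,\dots,K\}$.
The next lemma is the main technical ingredient of the upper bound.

\begin{lemma}\label{lem:construction}
For every verdict $\iota$ there is an ordered graph $G_\iota$ with the following properties.
\begin{enumerate}[label=(\roman*)]
    \item Some vertex has type $(M,M)$, and the type $(a,b)$ of every vertex satisfies $a,b\leq M$.\label{it:con1}
    \item Every vertex has at most $K$ outgoing edges.\label{it:con2}
    \item For every vertex $v$ of a high type $(a,b)$ there is a vertex set $S_v\ni v$ such that $G_\iota|_{S_v}$ is a copy of $C_{\iota(a,b)}(a,b)$ in which $v$ corresponds to $x_{\iota(a,b)}$.\label{it:con3}
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a graph $G$ that consists of a root with $M$ voters on each side and no further edges.
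We call a vertex \emph{open} if its type is high and it has not been processed yet.
We process open vertices one at a time while maintaining the invariant
\begin{equation}\label{eq:invariant}
    \text{every reserved voter of an open vertex $v$ has no voters and votes only for $v$.}
\end{equation}
The invariant holds initially.

To process an open vertex $v$ of type $(a,b)$, let $i\defas\iota(a,b)$.
Since $x_i$ and $v$ have the same type, there is an increasing map $\psi$ that takes $x_i$ to $v$ and the voters of $x_i$ in $C_i(a,b)$ onto the voters of $v$.
This map preserves ranks.
As $\Q$ is dense and has no endpoints, we can extend $\psi$ to an increasing map on all of $C_i(a,b)$ that takes the remaining vertices to numbers not yet in use.
These remaining vertices are the private voters of the core vertices other than $x_i$.
We add the new vertices to $G$, together with the images of all edges of $C_i(a,b)$.

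Call the $K$ vertices $\psi(x_h)$ with $h\neq i$ the \emph{children} of $v$, and let $S_v$ consist of $v$ and its children.
The images of the edges into $x_i$ were already present.
Hence every added edge ends in a child of $v$, and it starts in another child of $v$ or in a new vertex.
By Lemma~\ref{lem:pattern}\ref{it:pattern1}, the children are reserved voters of $v$, so by~\eqref{eq:invariant} they had no voters before this step.
It follows that $G|_{S_v}$ is now a copy of $C_i(a,b)$ in which $v$ corresponds to $x_i$.

We next check the invariant.
Let $w\neq v$ be a vertex that was open before the step.
It had voters, so it is not a child of $v$, and its voters are unchanged.
Its reserved voters voted only for $w$, so they are not children of $v$ either, and no added edge is incident to them.
Any vertex that becomes open in the step is a child of $v$.
By Lemma~\ref{lem:pattern}\ref{it:pattern2}, its reserved voters are new vertices, which have no voters and vote only for it.
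Thus~\eqref{eq:invariant} is maintained.

Every open vertex is the root or a child.
Each processed vertex has $K$ children, and each child has one voter fewer than its parent.
The process therefore ends after finitely many steps with no open vertex, and we let $G_\iota$ be the final graph.

We only ever add voters to vertices that have none, so the voters of a vertex never change once it has any.
In particular, $G|_{S_v}$ does not change after $v$ is processed, which proves~\ref{it:con3}.
Property~\ref{it:con1} follows from Lemma~\ref{lem:pattern}\ref{it:pattern2}.
Finally, every vertex is created with at most one outgoing edge.
It gains $K-1$ further ones if it becomes a child, which happens at most once.
This proves~\ref{it:con2}.
\end{proof}

\section{An Upper Bound of One Half}\label{sec:upper}

We can now state and prove our main result.

\begin{theorem}\label{thm:upper}
For all $k,N,M\in\N$ with $M\geq 2kN$ there is $n_0\in\N$ such that the following holds for every $n\geq n_0$.
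Let $f_1,\dots,f_N$ be $(n,k)$-selection mechanisms, each of which is one-way or both impartial and substitutable.
Then there is an unweighted instance $A\in\calA_n$ in which
\begin{enumerate}[label=(\roman*)]
    \item every agent casts at most $kN$ votes,\label{it:up1}
    \item at least $k$ agents have score $2M$, and\label{it:up2}
    \item every agent in $f_1(A)\cup\dots\cup f_N(A)$ has score less than $M+2kN$.\label{it:up3}
\end{enumerate}
\end{theorem}

The proof has two steps.
We first pass to a set of agents on which the mechanisms behave uniformly, and read off a verdict.
We then place many copies of the corresponding graph on this set.
This defeats the substitutable mechanisms, and deleting votes at random takes care of the one-way mechanisms.

Throughout the section we use the notions of Section~\ref{sec:patterns} with $K\defas kN$.
We identify an ordered graph whose vertices lie in $[n]$ with its $n\times n$ adjacency matrix, so that the two meanings of $G|_S$ agree.
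We let $f$ be the union of those mechanisms among $f_1,\dots,f_N$ that are impartial and substitutable, and we refer to the others as the one-way mechanisms.
Then $f$ is impartial and substitutable and selects at most $K$ agents.
An entry or vote $(i,j)$ is \emph{forward} if $i<j$ and \emph{backward} if $i>j$.

\begin{lemma}\label{lem:ramsey}
For every $h\in\N$ there is $n_0$, depending only on $h$, $k$, $N$, and $M$, such that for $n\geq n_0$ there are a set $H\subseteq[n]$ of size $h$ and a verdict $\iota$ with the following properties.
\begin{enumerate}[label=(\roman*)]
    \item For every high type $(a,b)$ and every copy $B$ of $C_{\iota(a,b)}(a,b)$ with vertices in $H$, the vertex corresponding to $x_{\iota(a,b)}$ is not in $f(B)$.\label{it:ram1}
    \item Each one-way mechanism has no candidate in $H$, or ignores all forward entries within $H$, or ignores all backward entries within $H$.\label{it:ram2}
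\end{enumerate}
\end{lemma}

\begin{proof}
Fix a high type $(a,b)$ and let $r$ be the number of vertices of $C(a,b)$.
Each $r$-element subset of $[n]$ is the vertex set of exactly one copy of $C(a,b)$.
On this instance, $f$ leaves out at least one of the $K+1$ core vertices.
We color the subset with the smallest $i$ such that $x_i$ is left out.
By impartiality, $x_i$ is also left out in the copy of $C_i(a,b)$ on the same vertex set.
Ramsey's theorem gives a large set of agents on which this color is constant, and we define $\iota(a,b)$ to be that color.

For a one-way mechanism, we first color each agent according to whether it is a candidate, and pass to a large set on which this color is constant.
If this set consists of candidates, we color each pair $i<j$ in it according to whether the entry $(i,j)$ is ignored.
If it is not, then $(j,i)$ is ignored.
Ramsey's theorem gives a large subset on which this color is constant as well.

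We apply these steps one after the other, for all high types and all one-way mechanisms, each time within the set obtained so far.
The number of steps, the sizes of the colored subsets, and the numbers of colors are bounded in terms of $k$, $N$, and $M$.
Hence a set of size $h$ remains if $n$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
There are finitely many verdicts, so there is a common bound $\Gamma$ on the number of vertices of the graphs $G_\iota$ from Lemma~\ref{lem:construction}.
Let $p\defas1/(2K)$.
Choose $L\in\N$ such that a binomial random variable with parameters $L$ and $p^2$ is at least $k$ with probability greater than $1/2$.
Both $\Gamma$ and $L$ depend only on $k$, $N$, and $M$.
We apply Lemma~\ref{lem:ramsey} with $h\defas L\Gamma$ to obtain $n_0$, $H$, and $\iota$, and we place $L$ vertex-disjoint copies of $G_\iota$ on $H$.

We define a random instance by tossing two coins for each copy, all of them independent.
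With probability $p$ the copy keeps all of its forward votes, and otherwise it loses them all.
The second coin decides in the same way about its backward votes.
A copy is \emph{complete} if it keeps both.
By the choice of $L$, there are at least $k$ complete copies with probability greater than $1/2$.

Consider a one-way mechanism that ignores all backward entries within $H$.
Its output is determined by the forward coins and meets at most $k$ copies.
Conditional on the forward coins, each of these copies is complete with probability at most $p$.
So the mechanism selects an agent of a complete copy with probability at most $kp$.
By symmetry and Lemma~\ref{lem:ramsey}\ref{it:ram2}, this holds for every one-way mechanism.
The probability that any of them selects an agent of a complete copy is thus at most $Nkp=1/2$.
We can therefore fix an outcome $A$ that has at least $k$ complete copies and in which no one-way mechanism selects an agent of a complete copy.

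Properties~\ref{it:up1} and~\ref{it:up2} follow from Lemma~\ref{lem:construction}.
For~\ref{it:up3}, let $v$ be an agent with score at least $M+2K$.
Agents outside the complete copies have score at most $M$, so $v$ belongs to a complete copy, and no one-way mechanism selects it.
Its type $(a,b)$ satisfies $a,b\leq M$ and $a+b\geq M+2K$, and is therefore high.
By Lemma~\ref{lem:construction}\ref{it:con3}, there is a set $S_v\ni v$ such that $A|_{S_v}$ is a copy of $C_{\iota(a,b)}(a,b)$ with vertices in $H$, in which $v$ corresponds to $x_{\iota(a,b)}$.
Lemma~\ref{lem:ramsey}\ref{it:ram1} yields $v\notin f(A|_{S_v})$.
Since $f$ is substitutable, we conclude that $v\notin f(A)$.
\end{proof}

The proof uses only one consequence of impartiality, namely that an agent cannot become selected by abstaining.
In terms of approximation guarantees, the theorem reads as follows.

\begin{corollary}\label{cor:upper}
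Let $k,N\in\N$ and $\eps>0$, let $n$ be sufficiently large, and let $f_1,\dots,f_N$ be as in Theorem~\ref{thm:upper}.
Then there is an unweighted instance $A$ with $\sigma(\opt_k(A))>0$ on which every set of at most $k$ agents from $f_1(A)\cup\dots\cup f_N(A)$ has score less than $(1/2+\eps)\,\sigma(\opt_k(A))$.
In particular, no lottery over $f_1,\dots,f_N$ is $(1/2+\eps)$-optimal in expectation, and $\alpha_k\leq1/2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:upper} with $M\geq\max\{2kN,\,kN/\eps\}$.
The optimum is at least $2kM$, while any such set has score less than $k(M+2kN)\leq(1/2+\eps)\,2kM$.
\end{proof}

Substitutability by itself is no obstacle to near-optimal selection.
We end the section by showing that the bound disappears if the number of mechanisms in the lottery may grow with $n$, or if agents cast far fewer than $k$ votes.
The first mechanism below is the random partition mechanism of Alon et al.~\cite{alon} without the steps that fill the remaining seats.
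The second is the natural extension of the rule in~\cite{correspondences}.

\begin{proposition}\label{prop:contrast}
Let $k<n$.
\begin{enumerate}[label=(\roman*)]
    \item There is a lottery over impartial and substitutable $(n,k)$-selection mechanisms that is $(1-O(k^{-1/3}))$-optimal in expectation.\label{it:con-rand}
    \item On instances in which every agent votes for at most $d<k$ others, there is an impartial and substitutable $(n,k)$-selection mechanism that is $(1-d/k)$-optimal.\label{it:con-short}
\end{enumerate}
\end{proposition}

\begin{proof}
For~\ref{it:con-rand}, let $q\defas\lceil k^{1/3}\rceil$ and $m\defas\lfloor k/q\rfloor$.
Assign the agents independently and uniformly to $q$ groups, and let $\tau_j$ be the weight that $j$ receives from outside its group.
From each group select the $m$ agents with the largest $\tau_j$, breaking ties by index, or the whole group if it is smaller.
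For fixed groups, this is impartial and substitutable.
For $j\in\opt_k$, let $Z_j$ be the number of members of $\opt_k$ in the group of $j$.
The selected agents have score at least
\[
    \sum_{j\in\opt_k}\tau_j\min\Big\{1,\frac{m}{Z_j}\Big\}
    \geq\sum_{j\in\opt_k}\Big(\tau_j-\sigma(j)\,\frac{\max\{Z_j-m,0\}}{m}\Big).
\]
The expectation of $\tau_j$ is $(1-1/q)\sigma(j)$.
The variable $Z_j-1$ is binomial with mean and variance at most $k/q$, so the expectation of $\max\{Z_j-m,0\}$ is at most $2+\sqrt{k/q}$.
The guarantee is thus at least $1-1/q-(2+\sqrt{k/q})/m=1-O(k^{-1/3})$.

For~\ref{it:con-short}, order the agents by score, breaking ties by index, and select $j$ if it is among the best $k-d$ agents in $A^{(j)}$.
This is impartial and substitutable.
Removing the votes of $j$ lowers at most $d$ other agents and does not change the score of $j$.
Hence the output contains the best $k-d$ agents of $A$ and is contained in the best $k$.
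\end{proof}

\section{A Matching Mechanism}\label{sec:mechanism}

We now show that the constant in Corollary~\ref{cor:upper} cannot be improved.

\begin{theorem}\label{thm:lower}
For all $n,k\in\N$ with $k<n$, there is an $(n,k)$-selection mechanism that is impartial, substitutable, monotone, and $\alpha$-optimal with
\[
    \alpha=\max\Big\{0,\;\frac12-\frac{4}{k^{1/4}}\Big\}.
\]
It is the union of two one-way mechanisms.
\end{theorem}

We spend half of the seats on forward votes and the other half on backward votes.
If each half were filled optimally with respect to its own votes, the result would be $1/2$-optimal.
The obvious impartial way to fill the forward half is to select each agent that ranks high enough once its own votes are removed.
This can select far too many agents, because a large number of nearly tied agents may each move to the top in this way.
We therefore first spread the agents out over distinct integer positions.
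The position of an agent will depend only on its own forward score and those of earlier agents, which its forward votes do not affect.

Let $P\subseteq[n]$ be a set of agents, each with an integer \emph{level} $\ell_j$.
In the \emph{parking procedure}, the agents arrive in increasing order of index, and agent $j$ takes the largest integer $\pi(j)\leq\ell_j$ that has not been taken before.
We call $\pi(j)$ the \emph{position} of $j$ and write $T(P)$ for the set of all taken positions.
Let $p_1>p_2>\cdots$ be the elements of $T(P)$, and let $\ell_{(1)}\geq\ell_{(2)}\geq\cdots$ be the sorted levels.
The following facts are classical, and we include the short proof.

\begin{lemma}\label{lem:parking}
The set $T(P)$ does not depend on the order of arrival.
In particular, $T(P')\subseteq T(P)$ for $P'\subseteq P$.
Moreover, for every $r\leq|P|$,
\begin{equation}\label{eq:parking}
    p_r=\min_{t\in[r]}\big(\ell_{(t)}-(r-t)\big).
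\end{equation}
\end{lemma}

\begin{proof}
Consider two agents that arrive consecutively.
If the largest free integers at or below their levels are different, then each takes its own in either order.
If these integers coincide, then in either order the two agents take this integer and the next free one below it.
So exchanging consecutive agents does not change $T(P)$, and the first claim follows.
For the second claim, let the agents of $P'$ arrive first.

Now let the agents arrive in non-increasing order of level, and let $q_r$ be the position of the $r$-th one.
We have $q_1=\ell_{(1)}$, and we claim that $q_r=\min\{\ell_{(r)},q_{r-1}-1\}$ for $r\geq2$.
Indeed, by induction $q_{r-1}$ is the smallest position taken so far, and all integers from $q_{r-1}$ up to $\ell_{(r-1)}\geq\ell_{(r)}$ are taken.
Hence $q_r=p_r$, and unrolling the recursion gives~\eqref{eq:parking}.
\end{proof}

The forward pass has two parameters, a real number $\rho>1$ and a target size $m\in\N$.
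For an instance $A$, we define the \emph{forward score} $\varphi_j(A)\defas\sum_{i<j}A_{ij}$ and the set $P(A)\defas\{j:\varphi_j(A)>0\}$.
By \emph{parking on $A$} we mean the parking procedure for $P(A)$ with levels $\ell_j=\lfloor\log_\rho\varphi_j(A)\rfloor$.
The pass is described in Algorithm~\ref{alg:forward}.
We define $\bwd_{\rho,m}$ in the same way with the order of the agents reversed.

\begin{algorithm}[t]
    \SetAlgoNoLine
    \KwIn{weight matrix $A\in\calA_n$}
    \KwOut{set $X\subseteq[n]$}
    initialize $X\leftarrow\emptyset$\;
    \For{$j\in P(A)$}{
        run parking on $A^{(j)}$\;
        \If{fewer than $m$ agents take a larger position than $j$}{
            update $X\leftarrow X\cup\{j\}$\;
        }
    }
    \textbf{return} $X$
    \caption{$\fwd_{\rho,m}(A)$}
    \label{alg:forward}
\end{algorithm}

Removing the votes of $j$ does not change the forward score of any agent $h\leq j$.
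We will use repeatedly that, as a consequence,
\begin{equation}\label{eq:same}
    \text{agent $j$ takes the same position $\pi(j)$ in parking on $A$ and on $A^{(j)}$.}
\end{equation}

\begin{lemma}\label{lem:axioms}
$\fwd_{\rho,m}$ is impartial, substitutable, monotone, and one-way.
\end{lemma}

\begin{proof}
The decision on $j$ depends only on $A^{(j)}$, and only forward votes are read.
Hence the pass is impartial and one-way.

Fix $j\in P(A)$ and consider parking on $A^{(j)}$.
Let $T_{<}$ be the set of positions taken before $j$ arrives, and let $T_{-}\defas T(P(A^{(j)})\setminus\{j\})$.
Then $\pi(j)$ is the largest integer outside $T_{<}$ that is at most $\ell_j$.
By Lemma~\ref{lem:parking}, we have $T_{<}\subseteq T_{-}$, and the set of all taken positions is obtained from $T_{-}$ by letting $j$ arrive last.
When it arrives last, $j$ takes a position that is at most $\pi(j)$.
The taken positions above $\pi(j)$ are therefore exactly the elements of $T_{-}$ above $\pi(j)$, and
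\[
    j\in\fwd_{\rho,m}(A)\quad\Longleftrightarrow\quad\big|\{p\in T_{-}:p>\pi(j)\}\big|<m .
\]
Setting other columns to zero removes agents from the procedure and leaves the remaining levels unchanged.
By Lemma~\ref{lem:parking}, this can only shrink $T_{<}$ and $T_{-}$, so $\pi(j)$ does not decrease and the condition is preserved.
Increasing column $j$ leaves $T_{<}$ and $T_{-}$ unchanged and does not decrease $\ell_j$, so the condition is again preserved.
\end{proof}

The next lemma shows that the pass is almost optimal for forward scores and exceeds its target size only slightly.

\begin{lemma}\label{lem:pass}
Let $A\in\calA_n$, $X\defas\fwd_{\rho,m}(A)$, and $s\in\N$.
Then
\begin{align}
    \sum_{j\in X}\varphi_j(A)&\geq\rho^{-m}\max_{S\subseteq[n]\colon|S|\leq m}\,\sum_{j\in S}\varphi_j(A),\label{eq:value}\\
    |X|&\leq m+2s+\frac{m+s}{s\,(1-\rho^{-s})}.\label{eq:size}
\end{align}
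\end{lemma}

\begin{proof}
We write $p_r$ and $\ell_{(r)}$ for the sorted positions and levels in parking on $A$.
For the agent $j$ under consideration, $p'_r$ and $\ell'_{(r)}$ denote those in parking on $A^{(j)}$.

To prove~\eqref{eq:value}, let $r\leq\min\{m,|P(A)|\}$ and let $j$ be the agent with $\pi(j)=p_r$.
Removing the votes of $j$ can only lower levels or remove agents, so~\eqref{eq:parking} gives $p'_t\leq p_t$ whenever $p'_t$ exists.
In particular, if $p'_{m+1}$ exists, then $p'_{m+1}\leq p_{m+1}<\pi(j)$.
Together with~\eqref{eq:same}, this shows that $j$ holds one of the $m$ largest positions in parking on $A^{(j)}$, that is, $j\in X$.
Let $\varphi_{(r)}$ be the $r$-th largest forward score in $A$, so that $\varphi_{(r)}<\rho^{\ell_{(r)}+1}$.
By~\eqref{eq:parking}, we have $\ell_j\geq p_r\geq\ell_{(r)}-r+1$, and thus
\[
    \varphi_j(A)\geq\rho^{\ell_j}\geq\rho^{-r}\varphi_{(r)}\geq\rho^{-m}\varphi_{(r)}.
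\]
Summing over $r$ yields~\eqref{eq:value}.

To prove~\eqref{eq:size}, we may assume that $|P(A)|\geq m+s$.
Let $Q$ consist of $m+s$ agents of $P(A)$ with the highest levels.
We call $j$ \emph{pivotal} for $h\in Q$ if $j<h$ and $A_{jh}>(1-\rho^{-s})\varphi_h(A)$.
At most $1/(1-\rho^{-s})$ agents are pivotal for any given $h$.
If $j$ is not pivotal for $h$, then $\varphi_h(A^{(j)})\geq\rho^{-s}\varphi_h(A)$, so removing the votes of $j$ lowers the level of $h$ by at most $s$.
We call $j$ \emph{heavy} if it is pivotal for more than $s$ members of $Q$.
By double counting, the number of heavy agents is at most $(m+s)/(s(1-\rho^{-s}))$.

Let $j\in X$ be an agent that is not heavy, and let $t\in[m]$.
Of the $t+s$ members of $Q$ with the highest levels, at least $t$ lose at most $s$ levels when the votes of $j$ are removed.
Hence $\ell'_{(t)}$ exists and is at least $\ell_{(t+s)}-s$.
Using~\eqref{eq:same}, the fact that $j\in X$, and~\eqref{eq:parking}, we obtain
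\[
    \pi(j)\geq p'_m
    =\min_{t\in[m]}\big(\ell'_{(t)}-(m-t)\big)
    \geq\min_{t\in[m]}\big(\ell_{(t+s)}-((m+s)-(t+s))\big)-s
    \geq p_{m+s}-s .
\]
The positions in parking on $A$ are distinct integers, so at most $m+2s$ agents have a position of at least $p_{m+s}-s$.
Adding the heavy agents gives~\eqref{eq:size}.
\end{proof}

It remains to choose the parameters and to combine the two passes.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eps\defas k^{-1/4}$.
If $\eps\geq1/8$, then $\alpha=0$ and we select nobody.
Otherwise $\eps k>512$, and we set
\[
    \rho\defas e^{\eps/k},\qquad s\defas\lceil\eps k\rceil,\qquad m\defas\lfloor k/2\rfloor-3s .
\]
Then $m\geq k/2-3\eps k-7/2\geq(1/2-7\eps/2)\,k>0$.
Our mechanism returns $X\cup Y$, where $X\defas\fwd_{\rho,m}(A)$ and $Y\defas\bwd_{\rho,m}(A)$.
It is impartial, substitutable, and monotone, because both passes have these properties by Lemma~\ref{lem:axioms} and they are preserved under unions.

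We have $1-\rho^{-s}\geq1-e^{-\eps^2}\geq\eps^2/2$ and $m+s\leq k/2$.
Inequality~\eqref{eq:size} thus gives
\[
    |X|\leq m+2s+\frac{k/2}{\eps k\cdot\eps^2/2}=m+2s+\eps^{-3}=m+2s+\eps k\leq\lfloor k/2\rfloor .
\]
The same bound holds for $Y$, so at most $k$ agents are selected.

Let $\beta_j\defas\sum_{i>j}A_{ij}$ be the backward score of $j$, so that $\sigma(j)=\varphi_j+\beta_j$.
The $m$ members of $\opt_k$ with the highest forward scores hold at least an $m/k$-fraction of the forward score of $\opt_k$, and likewise for backward scores.
Applying~\eqref{eq:value} to both passes, we get
\[
    \sigma(X\cup Y)\geq\sum_{j\in X}\varphi_j+\sum_{j\in Y}\beta_j
    \geq\rho^{-m}\,\frac mk\sum_{j\in\opt_k}(\varphi_j+\beta_j)
    =\rho^{-m}\,\frac mk\,\sigma(\opt_k).
\]
Finally, $\rho^{-m}\geq e^{-\eps/2}\geq1-\eps/2$, and therefore
\[
    \rho^{-m}\,\frac mk\geq\Big(1-\frac\eps2\Big)\Big(\frac12-\frac{7\eps}{2}\Big)\geq\frac12-4\eps .\qedhere
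\]
\end{proof}

\section{Discussion}

For substitutable mechanisms, the asymptotic picture is now complete.
A lottery makes impartiality almost free when many agents are selected, while a deterministic rule loses half of the score in the worst case.
The two bounds meet for the same structural reason.
A deterministic rule can make nearly full use of the votes that run in one direction along a fixed order.
In a sufficiently large group, however, it cannot reliably tell an agent that is supported from both sides from agents that are supported from only one.
As the upper bound does not assume monotonicity and our mechanism satisfies it, the answer is the same whether or not this axiom is imposed.

The main question that we leave open is whether the bound of $1/2$ holds for all deterministic mechanisms.
Theorem~\ref{thm:upper} says what a better mechanism would have to look like.
It cannot be assembled from a bounded number of one-way or substitutable impartial rules.
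In particular, it must sometimes select an agent only because other agents have received votes.
Our instances do not rule this out, as most of their votes are cast by agents with score zero, and a mechanism that discounts the votes of popular agents could exploit this.

A second question is quantitative.
The upper bound on $n_0$ that our proof provides is of tower type, and it would be interesting to know how large $n$ has to be, as a function of $k$, before substitutable mechanisms are confined to $1/2$.
The number of votes per agent raises a similar question.
By Proposition~\ref{prop:contrast} and Theorem~\ref{thm:upper}, the guarantee tends to one if agents cast $o(k)$ votes and is at most $1/2$ if they may cast $k$ votes.
The trade-off between these two regimes remains to be determined.

\begin{thebibliography}{99}
\small

\bibitem{alon}
N.~Alon, F.~Fischer, A.~D. Procaccia, and M.~Tennenholtz.
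Sum of us: Strategyproof selection from the selectors.
In \emph{Proceedings of TARK}, pages 101--110, 2011.

\bibitem{aziz}
H.~Aziz, O.~Lev, N.~Mattei, J.~S. Rosenschein, and T.~Walsh.
Strategyproof peer selection using randomization, partitioning, and apportionment.
\emph{Artificial Intelligence}, 275:295--309, 2019.

\bibitem{bjelde}
A.~Bjelde, F.~Fischer, and M.~Klimm.
Impartial selection and the power of up to two choices.
\emph{ACM Transactions on Economics and Computation}, 5(4), 2017.

\bibitem{bousquet}
N.~Bousquet, S.~Norin, and A.~Vetta.
A near-optimal mechanism for impartial selection.
In \emph{Proceedings of WINE}, 2014.

\bibitem{caragiannis}
I.~Caragiannis, G.~Christodoulou, and N.~Protopapas.
Impartial selection with additive approximation guarantees.
\emph{Theory of Computing Systems}, 66, 2022.

\bibitem{iterated}
J.~Cembrano, F.~Fischer, D.~Hannon, and M.~Klimm.
Impartial selection with additive guarantees via iterated deletion.
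In \emph{Proceedings of EC}, 2022.

\bibitem{correspondences}
J.~Cembrano, F.~Fischer, and M.~Klimm.
Optimal impartial correspondences.
In \emph{Proceedings of WINE}, 2022. arXiv:2301.04544.

\bibitem{predictions}
J.~Cembrano, F.~Fischer, and M.~Klimm.
Impartial selection with predictions.
arXiv:2510.19002, 2025.

\bibitem{cgs}
J.~Cembrano, S.~M. Griesbach, and M.~J. Stahlberg.
Deterministic impartial selection with weights.
arXiv:2310.14991, 2023.

\bibitem{ckm}
J.~Cembrano, M.~Klimm, and A.~Merino.
Impartial selection under combinatorial constraints.
arXiv:2409.20477, 2024.

\bibitem{chernoff}
H.~Chernoff.
Rational selection of decision functions.
\emph{Econometrica}, 22(4):422--443, 1954.

\bibitem{declippel}
G.~de~Clippel, H.~Moulin, and N.~Tideman.
Impartial division of a dollar.
\emph{Journal of Economic Theory}, 139(1):176--191, 2008.

\bibitem{eden}
A.~Eden, M.~Feldman, K.~Goldner, S.~Mauras, and D.~Mohan.
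Constant approximation for private interdependent valuations.
In \emph{Proceedings of FOCS}, 2023.

\bibitem{fischer}
F.~Fischer and M.~Klimm.
Optimal impartial selection.
\emph{SIAM Journal on Computing}, 44(5):1263--1285, 2015.

\bibitem{holzman}
R.~Holzman and H.~Moulin.
Impartial nominations for a prize.
\emph{Econometrica}, 81(1):173--196, 2013.

\bibitem{kelso}
A.~S. Kelso and V.~P. Crawford.
Job matching, coalition formation, and gross substitutes.
\emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem{konheim}
A.~G. Konheim and B.~Weiss.
An occupancy discipline and applications.
\emph{SIAM Journal on Applied Mathematics}, 14(6):1266--1274, 1966.

\bibitem{kurokawa}
D.~Kurokawa, O.~Lev, J.~Morgenstern, and A.~D. Procaccia.
Impartial peer review.
In \emph{Proceedings of IJCAI}, 2015.

\bibitem{naor}
M.~Naor and L.~Stockmeyer.
What can be computed locally?
\emph{SIAM Journal on Computing}, 24(6):1259--1277, 1995.

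\bibitem{olckers}
M.~Olckers and T.~Walsh.
Manipulation and peer mechanisms: A survey.
arXiv:2210.01984, 2022.

\bibitem{ramsey}
F.~P. Ramsey.
On a problem of formal logic.
\emph{Proceedings of the London Mathematical Society}, 30:264--286, 1930.

\bibitem{tamura}
S.~Tamura and S.~Ohseto.
Impartial nomination correspondences.
\emph{Social Choice and Welfare}, 43(1):47--54, 2014.

\bibitem{yao}
A.~C. Yao.
Should tables be sorted?
\emph{Journal of the ACM}, 28(3):615--628, 1981.

\end{thebibliography}

\end{document}
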